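\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\Dloc{\mathcal{D}_{\mathrm{loc}}}
\def\Qg{\mathcal{Q}_\gamma}
\def\Bg{\mathcal{B}_\gamma}
\def\cL{\mathcal{L}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\Qbar{{\bar{\mathbb{Q}}}}
\def\esssup{\mathop{\mathrm{ess\,sup}}}

\begin{document}
\title{Exact conditions for undiscounted Markov chain BSDEs\\ to stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward stochastic differential equations driven by a countable state Markov chain, with no discounting and an unbounded terminal stopping time. Cohen proved existence and uniqueness under three moment bounds, uniform over a family of perturbations of the jump rates. We replace these by necessary and sufficient conditions. Integrability of the data under each perturbed law gives existence. All equations with data of a given size are well posed precisely when, in addition, the tails of the data in time vanish uniformly over the family; otherwise the limit of the tails measures the failure of uniqueness exactly. A three-state example shows that integrability alone is not enough. The driver need only be continuous and nonincreasing in $y$, and the stopping time need have no moments. We also find the best exponential moment condition under the reference measure, and exact criteria for hitting times.
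\end{abstract}

\section{Introduction}

When a backward stochastic differential equation (BSDE), in the sense of Pardoux and Peng \cite{PP}, ends at an unbounded stopping time $\tau$, something must stop the remote future from affecting the present. The usual devices are discounting and exponential weights. See Darling and Pardoux \cite{DP} and Briand and Hu \cite{BH} for Brownian noise, Kruse and Popier \cite{KP} for jumps, Cohen and Hu \cite{CH} for Markov chains, and \cite{ZLHF} for recent weighted results.

Cohen \cite{C} showed that, for the Markov chain BSDEs of \cite{CE}, integrability of $\tau$ can do this work. Let $\Qg$ be the family of laws obtained by multiplying each jump rate by a predictable factor in $[\gamma,\gamma^{-1}]$. His main result \cite[Theorem 3]{C} assumes that, for some nondecreasing $K,\tilde K\geq1$, some $\beta,\tilde\beta>0$, all $t$ and all $\bQ\in\Qg$,
\begin{equation}\label{eq:cohen}
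E^\bQ[|\xi|\,|\F_t]\leq K(t),\quad E^\bQ[(1+\tau)^{1+\beta}|\F_t]\leq K(t),\quad E^\bQ[K(\tau)^{1+\tilde\beta}|\F_t]\leq \tilde K(t).
\end{equation}
The driver $f$ is $\gamma$-balanced in $z$, Lipschitz and nonincreasing in $y$, and has $|f(t,0,0)|\leq c(1+t^{\hat\beta})$ with $0\le\hat\beta<\beta$. The conclusion is that there is exactly one solution bounded by a constant multiple of $K(t)$.

In this paper we determine what is really needed. The natural guess is that it suffices for $\tau$ to be finite and $\eta=|\xi|+\int_0^\tau|f(t,0,0)|dt$ to be integrable under each $\bQ\in\Qg$. We prove that this gives existence, but that it does not give well-posedness. The deciding quantity is
\[\delta=\lim_{T\to\infty}\ \sup_{\bQ\in\Qg}E^\bQ\Big[|\xi|I_{\{T<\tau<\infty\}}+\int_{T\wedge\tau}^\tau|f(t,0,0)|\,dt\Big].\]
All equations with data of this size are well posed if and only if $\delta=0$. In general, two solutions obeying the natural a priori bound differ at time zero by at most $2\delta$, and this value is attained. Bounded solutions are unique for all drivers if and only if $\tau$ is finite under every $\bQ\in\Qg$. In that case $\delta=0$ is the same as uniform integrability of $\eta$ over $\Qg$.

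The closest results outside \cite{C} give sufficient conditions. For Brownian noise and a finite horizon, Ren, Touzi and Yang \cite{RTY} prove well-posedness when the data are uniformly integrable over a Girsanov family; our condition is the counterpart of theirs. On a random horizon, Lin, Ren, Touzi and Yang \cite{LRTY} use such a family, but need a moment of order $q>1$ and, without discounting, a strictly positive exponential weight. Klimsiak and Rozkosz \cite{KR} treat integrable data for drivers independent of $z$. We borrow from Confortola, Fuhrman and Jacod \cite{CFJ}, who work on a finite horizon, the reduction of a point process BSDE to ordinary differential equations. The gap between integrability and $\delta=0$ has relatives in discrete time control: that between absorbing and uniformly absorbing decision processes \cite{FP,DPR}, and that between thrifty and equalizing strategies \cite{DS}.

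We first set up the equations and some tools (Section \ref{basic}), and then prove the main theorem and give the counterexample (Section \ref{main}). Section \ref{criteria} turns the conditions into sharp criteria on the chain, and Section \ref{applic} gives applications.

\subsection{BSDEs on Markov chains}\label{basic}

Let $\X=\{e_j\}$ be a finite or countable set of states, identified with basis vectors. Let $\Omega$ be the space of right-continuous paths in $\X$ which start at a fixed state and jump finitely often in bounded intervals. Write $X$ for the coordinate process, $J_1<J_2<\dots$ for its jump times, and $\{\F_t\}$ for its natural filtration, which is right-continuous. We do not complete the filtration, because the measures below may be singular on $\F_\infty$.

Under $\bP$, the process $X$ is a Markov chain with rate matrix $A_t$. The number $N^j_t$ of jumps into $e_j$ has intensity $a^j_t=e_j^*A_tX_{t-}I_{\{X_{t-}\neq e_j\}}$, and $N=\sum_jN^j$. As in \cite{C} the rates are bounded, say $\sum_ja^j_t\leq\bar a$.

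For a predictable $u=(u^j)$, bounded and bounded away from zero, let $\bQ^u$ be the law under which $N^j$ has intensity $u^ja^j$. It exists, is unique, and has density
\begin{equation}\label{eq:density}
L^u_t=\exp\Big(-\int_0^t\sum_j(u^j_s-1)a^j_s\,ds\Big)\prod_j\prod_{s\leq t:\,\Delta N^j_s=1}u^j_s
\end{equation}
with respect to $\bP$ on $\F_t$ (Jacod \cite{J}). Fix $\gamma\in\,]0,1]$ and put
\[\Qg=\{\bQ^u:\gamma\leq u^j\leq\gamma^{-1}\text{ for all }j\}.\]
Let $\Qbar$ be the member with $u\equiv\gamma^{-1}$, and $\bar L$ its density. These measures are equivalent on each $\F_T$, so `a.s.' is unambiguous for properties determined on bounded time intervals.

\begin{lemma}\label{lem:family}
\begin{enumerate}[(i)]
\item If $\bQ\in\Qg$, $t\leq T$ and $\chi\geq0$ is $\F_T$-measurable, then $E^\bQ[\chi|\F_t]\leq C_TE^\Qbar[\chi|\F_t]$, where $C_T=e^{\bar aT/\gamma}$.
\item If $\chi\geq0$ is integrable under every $\bQ\in\Qg$, then $\sup_{\bQ\in\Qg}E^\bQ[\chi]<\infty$.
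\end{enumerate}
\end{lemma}
\begin{proof}
The ratio $L^u/\bar L$ is multiplied by $\gamma u^j\leq1$ at a jump, and grows at exponential rate at most $\bar a/\gamma$ between jumps. Bayes' rule gives (i).

If the supremum in (ii) is infinite, choose $\bQ^{u_k}\in\Qg$ under which $\chi$ has expectation at least $2^k$. Put $L=\sum_{k\geq1}2^{-k}L^{u_k}$ and $u=\sum_k2^{-k}L^{u_k}_-u_k/L_-$, so that $\gamma\leq u^j\leq\gamma^{-1}$. Summing the linear equations of the $L^{u_k}$ gives $dL=L_-\sum_j(u^j-1)(dN^j-a^jdt)$, so $L=L^u$. Hence $\sum_k2^{-k}\bQ^{u_k}\in\Qg$, and $\chi$ is not integrable under it.
\end{proof}

For $z=(z^j)$ write $\|z\|_t=\sum_ja^j_t|z^j|$. Put $\varphi(s)=\max(\gamma s,s/\gamma)$, which is increasing, and let $\hat u(s)$ be $\gamma^{-1}$ for $s>0$ and $\gamma$ otherwise, so that $\varphi(s)=\hat u(s)s$. Define
\[G(t,z)=\sum_ja^j_t\big(\varphi(z^j)-z^j\big)=\max_{\gamma\leq u^j\leq\gamma^{-1}}\sum_j(u^j-1)a^j_tz^j.\]

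\begin{definition}
A predictable driver $f(\omega,t,y,z)$, defined for real $y$ and $\|z\|_t<\infty$, is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $f(t,y,z)-f(t,y,z')\leq G(t,z-z')$;
\item $y\mapsto f(t,y,z)$ is continuous and nonincreasing;
\item $\int_0^T|f(t,y,0)|dt<\infty$ a.s., for each $y$ and $T$.
\end{enumerate}
\end{definition}

Every $\gamma$-balanced driver in the sense of \cite{C} satisfies (A1), and all drivers of \cite[Theorem 3]{C} are admissible. So is $G$, which is sublinear. An admissible $f$ is Lipschitz in $z$ for $\|\cdot\|_t$, and
\begin{equation}\label{eq:fbound}
|f(t,y,z)|\leq|f(t,m,0)|+|f(t,-m,0)|+\gamma^{-1}\|z\|_t\qquad\text{for }|y|\leq m.
\end{equation}

Let $\tau$ be a stopping time with values in $]0,\infty]$. We say that a c\`adl\`ag optional process $Y$ \emph{has driver} $f$ if there is a predictable $Z$, with $\|Z_t\|_t$ a.s.\ locally integrable, such that
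\begin{equation}\label{eq:BSDE}
Y_t=Y_0-\int_0^{t\wedge\tau}f(s,Y_{s-},Z_s)\,ds+\sum_j\int_{]0,t\wedge\tau]}Z^j_s\,(dN^j_s-a^j_sds).
\end{equation}
The last term is the integral $\int Z^*dM$ of \cite{C}, with $Z$ normalised by $X_{t-}^*Z_t=0$. A \emph{terminal value} is a real $\F_\tau$-measurable $\xi$, taken to be zero on $\{\tau=\infty\}$. We say that $Y$ \emph{solves} $(\xi,f)$ if it has driver $f$ and $Y_\tau=\xi$ on $\{\tau<\infty\}$.

As in \cite{CFJ}, this can be read path by path. Let $\omega\oplus_tj$ be the path which follows $\omega$ on $[0,t[$ and then stays at $e_j$. For optional $Y$, the process $Y^{(j)}_t(\omega)=Y_t(\omega\oplus_tj)$ is predictable, and equals $Y_t$ when $\Delta N^j_t=1$. A predictable set which a.s.\ contains no jump of $N^j$ is null for $a^j_tdt\,d\bP$. This has two consequences. First, inequalities and limits between optional processes which hold a.s.\ for all $t$ pass to the processes $Y^{(j)}$, almost everywhere for that measure. Second, in \eqref{eq:BSDE} we may take $Z^j_t=Y^{(j)}_t-Y_{t-}$, so $Y$ determines $Z$. With this $Z$, the process $Y$ has driver $f$ exactly when it is constant after $\tau$, $\|Z_t\|_t$ is locally integrable, and $Y$ is absolutely continuous between jumps of $X$ with
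\begin{equation}\label{eq:ODE}
-\dot Y_t=f(t,Y_t,Z_t)+\sum_ja^j_tZ^j_t\qquad\text{for a.e. }t<\tau.
\end{equation}

\begin{definition}
We write $Y\in\Dloc$ if, for each $T$, the variables $Y_\sigma$, for stopping times $\sigma\leq T$, are uniformly integrable under $\Qbar$. By Lemma \ref{lem:family} they are then so under every $\bQ\in\Qg$. We write $Y\in\D$ if also
\[\lim_{T\to\infty}E^\bQ[|Y_T|I_{\{\tau>T\}}]=0\qquad\text{for each }\bQ\in\Qg.\]
\end{definition}

If $\tau$ is finite under every $\bQ\in\Qg$, then $\D$ contains all processes which are of class (D) under each of these measures. The next three lemmas hold for any stopping time, and we shall also use them with $\tau\wedge T$ in place of $\tau$.

\begin{lemma}\label{lem:comp}
Let $Y,Y'\in\Dloc$ have admissible drivers $f,f'$, and put $b_t=(f-f')(t,Y'_{t-},Z'_t)$. There is $\bQ\in\Qg$ such that, for all $t\leq T$,
\[(Y_t-Y'_t)^+\leq E^\bQ\Big[(Y_T-Y'_T)^++\int_{t\wedge\tau}^{T\wedge\tau}b^+_s\,ds\,\Big|\F_t\Big].\]
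\end{lemma}
\begin{proof}
Let $D=Y-Y'$ and $S=D^+$. Where $D_t>0$, (A2) and (A1) give
\[f(t,Y_t,Z_t)\leq f(t,Y'_t,Z_t)\leq f'(t,Y'_t,Z'_t)+b_t+G(t,Z_t-Z'_t)\]
for a.e.\ $t$. Since $Z^j-Z'^j=D^{(j)}-D_-$, $D^{(j)}\leq S^{(j)}$ and $\varphi$ is increasing, \eqref{eq:ODE} yields
\[-\dot S_t\leq b^+_t+\sum_ja^j_t\varphi(S^{(j)}_t-S_t).\]
This also holds a.e.\ where $D_t\leq0$, since there $\dot S_t=0$ and the right side is nonnegative. Take $u^j=\hat u(S^{(j)}-S_-)$. Then $S+\int_0^{\cdot\wedge\tau}b^+ds$ is the sum of a nondecreasing process and
\[\sum_j\int_{]0,\cdot\wedge\tau]}(S^{(j)}_s-S_{s-})(dN^j_s-u^j_sa^j_sds).\]
The latter is a $\bQ^u$-local martingale, as $|S^{(j)}-S_-|\leq|Z^j-Z'^j|$. Localise, and pass to the limit using $S\in\Dloc$ and monotone convergence.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f$ be admissible and let $Y^n$ have driver $f+c^n$, where the predictable processes $c^n$ converge pointwise to $c$ and $\sup_n|c^n|$ is a.s.\ locally integrable. Suppose that, a.s., $Y^n_t\to Y_t$ and $|Y^n_t|\leq U_t$ for all $t$. Here $U$ is the limit of a nondecreasing sequence of nonnegative c\`adl\`ag $\Qbar$-supermartingales, and $U_0<\infty$. Then $Y$ has driver $f+c$.
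\end{lemma}
\begin{proof}
The maximal inequality and optional stopping pass to the limit, so $\sup_tU_t<\infty$ $\Qbar$-a.s.\ and
\[\gamma^{-1}E^\Qbar\int_0^{J_k}\sum_ja^j_tU^{(j)}_tdt=\sum_{i\leq k}E^\Qbar[U_{J_i}I_{\{J_i<\infty\}}]\leq kU_0.\]
Thus $\sum_ja^jU^{(j)}$ is a.s.\ locally integrable. Almost everywhere, $Y^{n,(j)}\to Y^{(j)}$ and $|Y^{n,(j)}|\leq U^{(j)}$. Hence, with $Z^j_t=Y^{(j)}_t-Y_t$ between jumps, $\|Z^n_t-Z_t\|_t\to0$ for a.e.\ $t$, and $\|Z^n_t\|_t\leq\sum_ja^j_tU^{(j)}_t+\bar aU_t$. By continuity of $f$ and \eqref{eq:fbound}, dominated convergence applies to the integrated form of \eqref{eq:ODE} between successive jumps.
\end{proof}

\begin{lemma}\label{lem:finite}
Suppose $\tau\leq T$, $f$ is admissible and $E^\Qbar[|\xi|+\int_0^\tau|f(t,0,0)|dt]<\infty$. Then $(\xi,f)$ has exactly one solution in $\Dloc$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:comp}. For existence, first suppose that $|\xi|$ and $|f(\cdot,0,0)|$ are bounded by $k$.

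Call a path $h$ with finitely many jumps a history, and let $t_h$ be its last jump time, or zero if it has none. Optional processes are Borel functions of $(h,t)$, $t\geq t_h$, evaluated at the path $h=\omega_{\cdot\wedge t}$. By Galmarino's test, $\tau(\omega)\leq t$ if and only if $\tau(h)\leq t$, and then $\tau$ and $\xi$ agree on $\omega$ and $h$. From any history, the chain makes no further jump before $T$ with probability at least $e^{-\bar aT}$. By (A3), histories with $\int_{t_h}^T|f(h,s,m,0)|ds=\infty$ for some integer $m$ therefore a.s.\ never occur. We replace $f$ by zero on them.

For a bounded sequence $v=(v^j)$ put
\[F(h,s,y,v)=f\big(h,s,y,(v^j-y)_j\big)+\sum_ja^j_s(h)(v^j-y).\]
This is continuous in $y$, and for $y\geq y'$,
\[F(h,s,y,v)-F(h,s,y',v')\leq\sum_ja^j_s(h)\,\varphi\big(v^j-v'^j-(y-y')\big).\]
So $F$ is nonincreasing in $y$, and Lipschitz in $v$ for the supremum norm with constant $\bar a/\gamma$. Given a bounded Borel function $w(h,t)$, let $\Phi w(h,\cdot)$ be the solution of
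\[y(t)=\xi(h)+\int_{t\wedge\tau(h)}^{\tau(h)}F\big(h,s,y(s),(w(h\oplus_sj,s))_j\big)ds,\qquad t_h\leq t\leq T.\]
Carath\'eodory's theorem and \eqref{eq:fbound} give a local solution. Monotonicity in $y$ gives uniqueness and the bound $|y|\leq k+T(k+\bar a\gamma^{-1}\sup|w|)$, hence a global solution. The solution depends on $h$ in a Borel way, since the equation defines a Borel graph. Monotonicity also gives
\[|\Phi w-\Phi w'|(h,t)\leq\frac{\bar a}{\gamma}\int_t^T\sup_{h'}|w-w'|(h',s)\,ds.\]
Thus $\Phi$ is a contraction for the norm $\sup_{h,t}e^{2\bar at/\gamma}|w(h,t)|$. Its fixed point satisfies \eqref{eq:ODE}, and is a bounded solution.

In general, truncate $\xi$ and $f(\cdot,0,0)$ at $\pm n$, leaving $f-f(\cdot,0,0)$ unchanged, and let $Y^n$ be the resulting solution. Put $\chi_n=(|\xi|-n)^++\int_0^\tau(|f(t,0,0)|-n)^+dt$. Lemma \ref{lem:comp}, used in both directions, and Lemma \ref{lem:family} give
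\[|Y^n_t|\leq C_TE^\Qbar[\chi_0|\F_t],\qquad|Y^m_t-Y^n_t|\leq C_TE^\Qbar[\chi_n|\F_t]\quad(m\geq n).\]
By Doob's inequality the last bound decreases to zero uniformly in $t$, a.s. Lemma \ref{lem:limit} shows that $\lim Y^n$ is a solution, and the first bound places it in $\Dloc$.
\end{proof}

\section{Well-posedness up to a stopping time}\label{main}

Fix a terminal value $\zeta\geq0$ and a predictable, a.s.\ locally integrable $g\geq0$. We call the equation $(\xi,f)$ \emph{dominated} if $f$ is admissible, $|\xi|\leq\zeta$ and $|f(\cdot,0,0)|\leq g$. One dominated equation is $(\zeta,g+G)$, which we call \emph{extremal}. Put
\begin{gather*}
\eta=\zeta+\int_0^\tau g_sds,\qquad V_t=\esssup_{\bQ\in\Qg}E^\bQ\Big[\zeta+\int_{t\wedge\tau}^\tau g_sds\,\Big|\F_t\Big],\\
\Theta(T)=\sup_{\bQ\in\Qg}E^\bQ\Big[\zeta I_{\{\tau>T\}}+\int_{T\wedge\tau}^\tau g_sds\Big],\qquad\delta=\lim_{T\to\infty}\Theta(T).
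\end{gather*}
A class of processes is \emph{solid} if, together with $Y$, it contains every $Y'$ with $|Y'|\leq|Y|$. The class $\D$ is solid, as is any class defined by a growth or moment bound on $|Y|$.

\begin{theorem}\label{thm:main}
Let $\tau$ be any stopping time, possibly infinite.
\begin{enumerate}[(a)]
\item If $Y,Y'\in\D$ solve $(\xi,f)$ and $(\xi',f')$, with $\xi\leq\xi'$ and admissible $f\leq f'$, then $Y\leq Y'$. In particular, solutions in $\D$ are unique.
\item The extremal equation has a nonnegative solution if and only if $E^\bQ[\eta]<\infty$ for each $\bQ\in\Qg$. In that case $\Theta(0)<\infty$ and $V$ is the least nonnegative solution. Moreover, every dominated equation then has solutions with $|Y|\leq V$, among them a greatest $\overline Y$ and a least $\underline Y$.
\item Suppose $\Theta(0)<\infty$ and $(\xi,f)$ is dominated. Let $Y^T$ be the solution in $\Dloc$ with horizon $\tau\wedge T$ and terminal value $\xi I_{\{\tau\leq T\}}$. Every solution with $|Y|\leq V$ satisfies $|Y_0-Y^T_0|\leq\Theta(T)$. Hence $\overline Y_0-\underline Y_0\leq2\delta$, and equality holds for some dominated equation with a linear driver.
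\item The following are equivalent.
\begin{enumerate}[(i)]
\item $\Theta(0)<\infty$ and $\delta=0$.
\item Every dominated equation has a unique solution in $\D$.
\item The extremal equation has a solution in $\D$.
\item There is a solid class in which every dominated equation has exactly one solution, that of the extremal equation being nonnegative.
\end{enumerate}
\end{enumerate}
\end{theorem}

When the conditions in (d) hold we say that $(\zeta,g)$ is \emph{well posed}. Condition (iv) shows that this does not depend on our choice of $\D$.

\begin{proof}
\emph{Step 1: comparison.} In (a), Lemma \ref{lem:comp} applies with $b\leq0$, and $(Y_T-Y'_T)^+\leq(|Y_T|+|Y'_T|)I_{\{\tau>T\}}$. Letting $T\to\infty$ gives $E^\bQ[(Y_t-Y'_t)^+]=0$. So $Y_t\leq Y'_t$ a.s.\ for each $t$, and then for all $t$ by right-continuity.

\emph{Step 2: the extremal equation.} Suppose $Y\geq0$ has driver $g+G$. Under $\bQ^u\in\Qg$, the process $Y+\int_0^{\cdot\wedge\tau}g\,ds$ has drift $\sum_j(u^j-1)a^jZ^j-G(t,Z)\leq0$. It is nonnegative, so
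\begin{equation}\label{eq:super}
\begin{gathered}
Y+\textstyle\int_0^{\cdot\wedge\tau}g\,ds\text{ is a supermartingale under every }\bQ\in\Qg,\\
\text{and a local martingale under }\bQ^u\text{ for }u^j=\hat u(Z^j).
\end{gathered}
\end{equation}
If also $Y_\tau=\zeta$ on $\{\tau<\infty\}$, then $Y_t\geq E^\bQ[\zeta I_{\{\tau\leq T\}}+\int_{t\wedge\tau}^{T\wedge\tau}g\,ds|\F_t]$ for all $T\geq t$ and all $\bQ$. Hence $Y\geq V$ and $\Theta(0)\leq Y_0<\infty$.

Conversely, let $\eta$ be integrable under each $\bQ$. Then $\Theta(0)<\infty$ by Lemma \ref{lem:family}. Let $V^n$ be the solution from Lemma \ref{lem:finite} with horizon $\tau\wedge n$, driver $g+G$ and terminal value $\zeta I_{\{\tau\leq n\}}$. It is nonnegative by Lemma \ref{lem:comp}, and has driver $gI_{\{t\leq n\}}+G$ up to $\tau$. As $V^n\in\Dloc$, the local martingale in \eqref{eq:super} is a martingale, so
\[V^n_t=\max_{\bQ\in\Qg}E^\bQ\Big[\zeta I_{\{\tau\leq n\}}+\int_{t\wedge\tau}^\tau g_sI_{\{s\leq n\}}ds\,\Big|\F_t\Big].\]
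Thus $V^n$ increases to a version of $V$. By Lemma \ref{lem:limit} with $U=V$, this version solves the extremal equation. The martingale property of $V^n$ and Lemma \ref{lem:family} give
\[V^n_t\leq C_TE^\Qbar\Big[V_T+\int_0^{T\wedge\tau}g\,ds\,\Big|\F_t\Big]\qquad(t\leq T),\]
and the variable on the right has expectation at most $V_0$. Hence $V\in\Dloc$.

\emph{Step 3: existence.} Let $(\xi,f)$ be dominated. Let $\overline Y^n\in\Dloc$ be the solution with horizon $\tau\wedge n$, driver $f$ and terminal value $\xi I_{\{\tau\leq n\}}+V_nI_{\{\tau>n\}}$. Since $f(t,y,z)\leq g_t+G(t,z)$ for $y\geq0$, Lemma \ref{lem:comp} with $Y'=V$ gives $\overline Y^n\leq V$ on $[0,n]$. The driver $-f(t,-y,-z)$ of $-\overline Y^n$ is admissible and has the same bound at $(0,0)$, so also $\overline Y^n\geq-V$.

In particular $\overline Y^{n+1}_n\leq\overline Y^n_n$, so $\overline Y^{n+1}\leq\overline Y^n$ on $[0,n]$ by Lemma \ref{lem:comp}. By Lemma \ref{lem:limit}, applied on each $[0,\tau\wedge T]$, the limit $\overline Y$ solves $(\xi,f)$. Any solution with $|Y|\leq V$ belongs to $\Dloc$, and so lies below each $\overline Y^n$ on $[0,n]$. Thus $\overline Y$ is the greatest. The least is obtained symmetrically, which proves (b).

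\emph{Step 4: the defect.} Let $R^T$ be the process $V$ formed from the data $(\zeta I_{\{\tau>T\}},gI_{\{t>T\}})$. From the definitions, $R^T$ is nonincreasing in $T$, and
\[0\leq R^T\leq V,\qquad R^T_0=\Theta(T),\qquad R^T_T=V_TI_{\{\tau>T\}}.\]
By Step 2, $R^T$ is a supermartingale under every $\bQ\in\Qg$, so
\begin{equation}\label{eq:tail}
E^\bQ[V_TI_{\{\tau>T\}}]\leq\Theta(T).
\end{equation}
If $Y$ is a solution with $|Y|\leq V$, then $|Y_T-Y^T_T|\leq V_TI_{\{\tau>T\}}$. Lemma \ref{lem:comp}, in both directions, and \eqref{eq:tail} give $|Y_0-Y^T_0|\leq\Theta(T)$. Hence $\overline Y_0-\underline Y_0\leq2\delta$.

By Lemma \ref{lem:limit}, the process $R=\lim_nR^n$ has driver $G$. It vanishes at $\tau$ on $\{\tau<\infty\}$. Therefore
\begin{equation}\label{eq:bubble}
R\text{ solves }(0,G),\qquad0\leq R\leq V,\qquad R_0=\delta.
\end{equation}
Let $Z^R$ be its integrand, and put $f_R(t,z)=\sum_j(\hat u(Z^{R,j}_t)-1)a^j_tz^j$. This driver is linear and admissible, and agrees with $G$ at $Z^R$. Both $R$ and $-R$ solve the dominated equation $(0,f_R)$, which proves (c).

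\emph{Step 5: the equivalences.} Under (i), $V\in\D$ by \eqref{eq:tail}. As $\D$ is solid, (ii) follows from (a) and (b). Clearly (ii) implies (iii). A solution of the extremal equation in $\D$ is nonnegative, by comparison with the zero solution of $(0,G)$. So (ii) also implies (iv).

Under either (iii) or (iv), there is a solid class which contains a nonnegative solution $Y$ of the extremal equation, and in which $(0,G)$ has at most one solution. By (b), $\Theta(0)<\infty$ and $Y\geq V\geq R\geq0$. The class therefore contains both $R$ and $0$. By \eqref{eq:bubble}, $R=0$ and $\delta=0$.
\end{proof}

Cohen's theorem is contained in the following special case, which needs no spare moments.

\begin{corollary}\label{cor:K}
Let $f$ be admissible and $K$ nondecreasing. Suppose that, for each $\bQ\in\Qg$ and each $t$,
\[\bQ(\tau<\infty)=1,\qquad E^\bQ[K(\tau)]<\infty,\qquad E^\bQ\Big[|\xi|+\int_{t\wedge\tau}^\tau|f(s,0,0)|ds\,\Big|\F_t\Big]\leq K(t).\]
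Then $(\xi,f)$ has a solution with $|Y_t|\leq K(t)$, and no other solution bounded by a multiple of $K(t)$.
\end{corollary}
\begin{proof}
Take $\zeta=|\xi|$ and $g=|f(\cdot,0,0)|$. Then $V_t\leq K(t)$, and Theorem \ref{thm:main}(b) gives existence. A solution bounded by a multiple of $K(t)$ lies in $\D$, because $K(T)\bQ(\tau>T)\leq E^\bQ[K(\tau)I_{\{\tau>T\}}]\to0$.
\end{proof}

Under the hypotheses of \cite[Theorem 3]{C} we have $\int_0^\tau|f(s,0,0)|ds\leq2c(1+\tau)^{1+\beta}$, so the corollary applies with $(1+2c)K$ in place of $K$.\footnote{The constant $1+c$ given there is slightly too small. Take $\tau=10$, $\xi=0$, $c=2$, $f\equiv4$, $\hat\beta=0$ and $K\equiv11^{1+\beta}$ with $\beta$ small.}

We next find the exact condition on $\tau$ for bounded solutions, and identify $\delta$ when it holds.

\begin{theorem}\label{thm:bounded}
For any stopping time,
\begin{equation}\label{eq:tight}
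\lim_{T\to\infty}\sup_{\bQ\in\Qg}\bQ(\tau>T)=\max_{\bQ\in\Qg}\bQ(\tau=\infty).
\end{equation}
This number is zero if and only if every equation with an admissible driver has at most one bounded solution. If it is zero, then:
\begin{enumerate}[(a)]
\item whenever $\xi$ is bounded, $f$ is admissible and $f(\cdot,0,0)=0$, the equation $(\xi,f)$ has exactly one bounded solution;
\item if $\Theta(0)<\infty$, then $\delta=\lim_{k\to\infty}\sup_{\bQ\in\Qg}E^\bQ[(\eta-k)^+]$. Thus $(\zeta,g)$ is well posed if and only if $\eta$ is uniformly integrable over $\Qg$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $H^n$ be the solution with horizon $\tau\wedge n$, driver $G$ and terminal value $I_{\{\tau>n\}}$. As in Step 2, $H^n_t=\max_\bQ\bQ(\tau>n|\F_t)$. By Lemma \ref{lem:limit}, $H^n$ decreases to a solution $H$ of $(0,G)$ with $0\leq H\leq1$, and $H_0$ is the left side of \eqref{eq:tight}. By \eqref{eq:super}, $H$ is a martingale under some $\bQ\in\Qg$. So $H_0=E^\bQ[H_T]\leq\bQ(\tau>T)$ for all $T$, and $H_0\leq\bQ(\tau=\infty)$. The reverse inequality holds for every $\bQ$, proving \eqref{eq:tight}.

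If $H_0>0$, then $H$ and $0$ are distinct bounded solutions of $(0,G)$. If $H_0=0$, all bounded processes lie in $\D$, and uniqueness follows from Theorem \ref{thm:main}(a). In (a), $V$ is bounded, so Theorem \ref{thm:main}(b) gives existence.

For (b), put $\eta^T=\zeta I_{\{\tau\leq T\}}+\int_0^{T\wedge\tau}g\,ds$, so that $\Theta(T)=\sup_\bQ E^\bQ[\eta-\eta^T]$. We have
\[\eta-\eta^T\leq(\eta-k)^++kI_{\{\tau>T\}},\qquad(\eta-k)^+\leq(\eta-\eta^T)+(\eta^T-k)^+.\]
In the first inequality, use \eqref{eq:tight} and let $T\to\infty$, then $k\to\infty$. In the second, use $E^\bQ[(\eta^T-k)^+]\leq C_TE^\Qbar[(\eta^T-k)^+]$ and let $k\to\infty$, then $T\to\infty$.
\end{proof}

Finiteness of $\tau$ under each measure is thus automatically uniform, and by Lemma \ref{lem:family} so is finiteness of the expectation of $\eta$. The condition $\delta=0$ is not automatic, even for a hitting time of a finite chain.

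\begin{example}\label{ex:counter}
Let $\gamma<1$. Take three states with all jump rates equal to one, start at $e_1$, and let $\tau$ be the hitting time of $e_3$. Put
\[\sigma=\inf\{n\in\mathbb N:N_n<n\},\qquad\zeta=e^{\gamma\sigma}I_{\{\sigma<\tau\}},\qquad g=0.\]
Under any $\bQ\in\Qg$, jumps into $e_3$ have rate at least $\gamma$, so $S_t=e^{\gamma t}I_{\{t<\tau\}}$ is a supermartingale. Hence $E^\bQ[\zeta|\F_t]\leq S_{t\wedge\sigma}\leq e^{\gamma t}$, and $\Theta(0)\leq1$.

Now fix $T$. Let jumps into $e_3$ have rate $\gamma$, and let jumps between $e_1$ and $e_2$ have rate $\gamma^{-1}$ until $T$ and $\gamma$ afterwards. Under this measure $\bQ$, the time $\tau$ is exponential with rate $\gamma$. Before $\tau$, the process $N$ coincides with an independent Poisson process $N'$, whose rate changes from $\gamma^{-1}$ to $\gamma$ at $T$. Let $\sigma'$ be defined from $N'$ as $\sigma$ is from $N$. It is finite, since $\gamma<1$. Therefore
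\[\Theta(T)\geq E^\bQ[e^{\gamma\sigma}I_{\{T<\sigma<\tau\}}]=\Pr(\sigma'>T)\geq\pi,\]
where $\pi$ is the probability that a Poisson process of rate $\gamma^{-1}$ is at least $n$ at every integer time $n$. As $\gamma^{-1}>1$, we have $\delta\geq\pi>0$.

So the equation $(\zeta,G)$ has no solution in $\D$, and a linear equation with zero data has distinct solutions bounded by $V_t\leq e^{\gamma t}$. The first two bounds in \eqref{eq:cohen} hold here with $K(t)$ a multiple of $e^{\gamma t}$. The third, which Corollary \ref{cor:K} weakens to $E^\bQ[K(\tau)]<\infty$, therefore cannot be dropped.
\end{example}

\begin{remark}\label{rem:alpha}
The driver may increase in $y$. Suppose $f(t,y,z)-\alpha_ty$ is admissible for a locally integrable predictable $\alpha$, and put $\Gamma_t=\exp\int_0^{t\wedge\tau}\alpha_sds$. Then $Y$ solves $(\xi,f)$ if and only if $\Gamma Y$ solves the equation with terminal value $\Gamma_\tau\xi$ and driver $\Gamma_tf(t,y/\Gamma_t,z/\Gamma_t)-\alpha_ty$. This driver is admissible, because $G$ is positively homogeneous. So Theorem \ref{thm:main} gives exact conditions for these equations too, in terms of $(\Gamma_\tau\zeta,\Gamma g)$. For bounded data and a constant $\alpha<0$ we get $\Theta(T)=O(e^{\alpha T})$ for every $\tau$, which is the discounted case.
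\end{remark}

\begin{remark}
If $\tau$ is bounded then $\delta=0$. By Lemma \ref{lem:family} and \eqref{eq:density}, well-posedness is then equivalent to $E^\bP[\gamma^{-N_\tau}\zeta+\int_0^\tau\gamma^{-N_t}g_tdt]<\infty$. Weights of this form are used in the sufficient conditions of \cite{CFJ}.
\end{remark}

\section{Exponential moments and hitting times}\label{criteria}

We first ask how much integrability is needed under $\bP$ alone. The sufficient half of the answer is a H\"older estimate of a familiar kind; Theorem \ref{thm:main} lets us show that its constant is optimal.

\begin{theorem}\label{thm:moments}
Let $\gamma<1$, $\bar a>0$, $1<p<\infty$, $q=p/(p-1)$ and
\[\kappa_p=\bar a\big[(p-1)(\gamma^{-q}-1)-p(\gamma^{-1}-1)\big].\]
If $\tau<\infty$ $\bP$-a.s.\ and $E^\bP[e^{\kappa_p\tau}(1+\eta^p)]<\infty$, then $\tau$ is finite under every $\bQ\in\Qg$ and $(\zeta,g)$ is well posed. The statement is false if $\kappa_p$ is replaced by any smaller constant.
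\end{theorem}
\begin{proof}
The function $\psi(x)=x^q-1-q(x-1)$ is convex, and $\psi(e^s)-\psi(e^{-s})=2\sinh qs-2q\sinh s\geq0$ for $s\geq0$. So $\psi\leq\psi(\gamma^{-1})$ on $[\gamma,\gamma^{-1}]$. Put $k=\bar a\psi(\gamma^{-1})$, so that $\kappa_p=(p-1)k$. By \eqref{eq:density},
\begin{equation}\label{eq:power}
(L^u_t)^q=L^{u^q}_t\exp\Big(\int_0^t\sum_ja^j_s\psi(u^j_s)ds\Big)\leq L^{u^q}_te^{kt}.
\end{equation}
For a $\bP$-a.s.\ finite stopping time $\sigma$ and an $\F_\sigma$-measurable $\chi\geq0$, H\"older's inequality and $E^\bP[L^{u^q}_\sigma]\leq1$ therefore give
\[E^{\bQ^u}[\chi I_{\{\sigma<\infty\}}]=E^\bP[L^u_\sigma\chi]\leq E^\bP[e^{\kappa_p\sigma}\chi^p]^{1/p}.\]
With $\sigma=T$ and $\chi=I_{\{\tau>T\}}$, this shows that $\tau$ is $\bQ^u$-a.s.\ finite. With $\sigma=\tau$, it then gives $\Theta(T)\leq E^\bP[e^{\kappa_p\tau}\eta^pI_{\{\tau>T\}}]^{1/p}$, which is finite and tends to zero.

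Now let $\kappa<\kappa_p$. Take two states with both rates $\bar a$, so that $N$ is a Poisson process. Put $v=\gamma^{-q}$ and $\tau=\inf\{n\in\mathbb N:N_n<\bar avn\}$. Chernoff's bound gives $\bP(\tau>n)\leq e^{-rn}$, where $r=\bar a(v\log v-v+1)$. Since $\gamma^{-1}=v^{1-1/p}$,
\[r-\kappa_p=\bar av\big(\log v-p(1-v^{-1/p})\big)\geq0.\]
Hence $E^\bP[e^{\kappa\tau}]<\infty$. Let $\bQ'=\bQ^u$ with $u\equiv v$. Under $\bQ'$, the sequence $N_n-\bar avn$ is a centred random walk, so $\tau$ is finite and, by Wald's identity, has infinite mean. For $\bar L$ there is equality in \eqref{eq:power}, so
\[E^\bP[(\bar L_\tau e^{-\kappa\tau/p})^q]=E^{\bQ'}[e^{(\kappa_p-\kappa)\tau/(p-1)}]=\infty.\]
By the converse of H\"older's inequality, some $\F_\tau$-measurable $\chi\geq0$ in $L^p(\bP)$ has $E^\bP[\chi\bar L_\tau e^{-\kappa\tau/p}]=\infty$. Take $\zeta=\chi e^{-\kappa\tau/p}$ and $g=0$. Then $E^\bP[e^{\kappa\tau}(1+\zeta^p)]<\infty$, but $E^\Qbar[\zeta]=\infty$.
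\end{proof}

For the rest of this section $A$ is constant, $a(x,x')$ is the rate from $x$ to $x'\neq x$, and $\tau$ is the hitting time of a set $\Xi\subset\X$. Let $\Bg$ be the set of constant rate matrices $B$ whose rates satisfy $\gamma a(x,x')\leq b(x,x')\leq\gamma^{-1}a(x,x')$. Write $\cL^B$ for the generator of $B$, and
\[\cL w(x)=\max_{B\in\Bg}\cL^Bw(x)=\sum_{x'\neq x}a(x,x')\varphi\big(w(x')-w(x)\big).\]
For a given $w$, one matrix attains the maximum at all $x$ simultaneously.

In \cite{C}, hitting times are handled by assuming uniform ergodicity. The next result gives the exact condition. It is a nonlinear version of the recurrence criterion of Mertens, Samuel-Cahn and Zamir \cite{MSZ}.

\begin{theorem}\label{thm:hitting}
Suppose $\Xi$ is accessible from every state. The following are equivalent.
\begin{enumerate}[(i)]
\item From every initial state, $\tau$ is finite under every $\bQ\in\Qg$.
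\item From every initial state, $\tau$ is finite under every $B\in\Bg$.
\item There is $W:\X\to[0,\infty[$ such that $\cL W\leq0$ off $\Xi$, and $\{x\notin\Xi:W(x)\leq m\}$ is finite for every $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Under (iii), $W(X_{t\wedge\tau})$ is a nonnegative supermartingale under each $\bQ\in\Qg$, and so has bounded paths. On $\{\tau=\infty\}$ the chain therefore stays in one of the finite sets in (iii). From such a set, the conditional $\bQ$-probability of reaching $\Xi$ within unit time is bounded below: the rates along a fixed route are bounded below, and the total rate is at most $\bar a/\gamma$. Hence $\bQ(\tau=\infty)=0$.

Assume (ii), and let finite sets $F_n$ increase to $\X\setminus\Xi$. The map which replaces $w$ by $w+\gamma\bar a^{-1}\cL w$ on $F_n$, and leaves it unchanged elsewhere, preserves order. Its iterates from $I_{\X\setminus\Xi}$ decrease to a function $w_n\geq0$ with $\cL w_n=0$ on $F_n$ and $w_n=1$ off $F_n\cup\Xi$. Thus $\cL w_n\leq0$ off $\Xi$. Any $w$ with $0\leq w\leq I_{\X\setminus\Xi}$ and $\cL w\geq0$ on $F_n$ lies below all the iterates, so $w_{n+1}\leq w_n$.

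By dominated convergence, $w=\lim w_n$ satisfies $\cL w=0$ off $\Xi$, and it vanishes on $\Xi$. Under a matrix $B$ attaining $\cL w$, the process $w(X_{t\wedge\tau})$ is a bounded martingale, so (ii) gives $w=0$. Choose increasing $n_k$ with $w_{n_k}\leq2^{-k}$ on $F_k$, and put $W=\sum_{k\geq1}w_{n_k}$. Then $W$ is finite, and $W\geq k$ off $F_{n_k}\cup\Xi$. Summing $\cL^Bw_{n_k}\leq0$ for each $B\in\Bg$ gives $\cL W\leq0$ off $\Xi$.
\end{proof}

For a finite chain, we can replace the polynomial growth allowed in \cite{C} by the exact growth condition. Suppose $\X$ is finite, $X_0\notin\Xi$, the chain killed on $\Xi$ is irreducible on $\X\setminus\Xi$, and $\Xi$ is accessible. Let $-\rho(B)<0$ be the Perron eigenvalue of $\cL^B$ acting on functions which vanish on $\Xi$, and put $\rho=\min_{B\in\Bg}\rho(B)$.

\begin{theorem}\label{thm:growth}
Let $\zeta=k(\tau)$, where $k$ and $g$ are deterministic, nonnegative, locally bounded Borel functions. Then $(\zeta,g)$ is well posed if and only if
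\[\int_0^\infty e^{-\rho t}\big(k(t)+g(t)\big)dt<\infty.\]
\end{theorem}
\begin{proof}
Let $B_0$ attain the minimum, and let $w$ be its positive Perron eigenfunction, extended by zero to $\Xi$. Then $\cL w\geq-\rho w$ off $\Xi$. Suppose this is strict somewhere. Take $B$ attaining $\cL w$, and pair the inequality with the positive left Perron vector of $B$. This gives $\rho(B)<\rho$, a contradiction. So $\cL w=-\rho w$ off $\Xi$.

It follows that $e^{\rho t}w(X_t)I_{\{t<\tau\}}$ is a supermartingale under every $\bQ\in\Qg$, and $\bQ(\tau>t)\leq Ce^{-\rho t}$ with $C$ independent of $\bQ$. The density of $\tau$ is at most $\bar a\gamma^{-1}\bQ(\tau>t)$. Hence $\Theta(T)\leq C'\int_T^\infty e^{-\rho t}(k+g)dt$, which proves sufficiency. Under $B_0$, the Perron--Frobenius theorem shows that both the tail and the density of $\tau$ are asymptotic to positive multiples of $e^{-\rho t}$. If the integral diverges, $\eta$ is not integrable under $B_0$.
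\end{proof}

By Remark \ref{rem:alpha}, for bounded data the driver may here increase in $y$ at any constant rate $\alpha<\rho$, and this range is exact.

\section{Applications}\label{applic}

\subsection{Optimal control without discounting}

Let $\mathcal U$ be a countable set of actions. Action $\upsilon$ has a predictable running cost $\ell_t(\upsilon)$, and multiplies the jump rates by predictable factors $u^j_t(\upsilon)\in[\gamma,\gamma^{-1}]$. A control is a predictable $\mathcal U$-valued process $\nu$, and its cost is
\[\mathcal J(\nu)=E^{\bQ^{u(\nu)}}\Big[\xi+\int_0^\tau\ell_t(\nu_t)dt\Big].\]
Suppose $|\xi|\leq\zeta$ and $|\ell_t(\upsilon)|\leq g_t$. Define
\[f^\upsilon(t,z)=\ell_t(\upsilon)+\sum_j(u^j_t(\upsilon)-1)a^j_tz^j,\qquad f=\inf_{\upsilon\in\mathcal U}f^\upsilon.\]
Condition (A1) is preserved by infima, so $(\xi,f)$ is dominated.

\begin{theorem}
Let $(\zeta,g)$ be well posed, and let $Y\in\D$ solve $(\xi,f)$. Then $Y_0=\inf_\nu\mathcal J(\nu)$, and every control with $f^{\nu_t}(t,Z_t)=f(t,Z_t)$ a.e.\ is optimal.
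\end{theorem}
\begin{proof}
Let $Y^\nu\in\D$ solve $(\xi,f^\nu)$. Then $Y^\nu+\int_0^{\cdot\wedge\tau}\ell_t(\nu_t)dt$ is a martingale under $\bQ^{u(\nu)}$, and letting $T\to\infty$ gives $Y^\nu_0=\mathcal J(\nu)$. By comparison, $Y_0\leq Y^\nu_0$. If $f^{\nu_t}(t,Z_t)\leq f(t,Z_t)+\epsilon e^{-t}$, then Lemma \ref{lem:comp} gives $Y^\nu_0\leq Y_0+\epsilon$. For $\epsilon>0$, such a control is obtained by taking the first suitable action in an enumeration of $\mathcal U$. The case $\epsilon=0$ gives the last statement.
\end{proof}

This verification principle can fail when $\delta>0$. Consider maximising $E^\bQ[\zeta]$ in Example \ref{ex:counter}. Setting all rates equal to $\gamma$ shows that $V_t=S_{t\wedge\sigma}$, which does not move at jumps between $e_1$ and $e_2$. The measure which gives these jumps rate $\gamma^{-1}$, and jumps into $e_3$ rate $\gamma$, therefore attains the maximum in $G$ at all times. Yet it earns only $1-\pi<V_0=1$.

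\subsection{Emptying a queue}

Let $X$ be a birth and death chain on $\{0,1,2,\dots\}$, with bounded positive birth rates $b_n$ and death rates $d_n$. Start it away from $0$, and let $\tau$ be the hitting time of $0$. Such a chain is never uniformly ergodic. Classically, it reaches $0$ almost surely if and only if $\sum_n\prod_{i=1}^nd_i/b_i=\infty$. Over $\Bg$, each product is smallest for the rates $b_i/\gamma$ and $\gamma d_i$. By Theorems \ref{thm:bounded} and \ref{thm:hitting}, bounded solutions are unique for all admissible drivers if and only if
\[\sum_{n\geq1}\gamma^{2n}\prod_{i=1}^n\frac{d_i}{b_i}=\infty.\]
For a queue with constant arrival rate $b$ and service rate $d$, this reads $b\leq\gamma^2d$. When $b=\gamma^2d$, one member of $\Qg$ makes $X$ a symmetric walk, under which $\tau$ has infinite mean, so \eqref{eq:cohen} fails. Nevertheless, every equation with bounded $\xi$ and an admissible driver vanishing at $(0,0)$ has exactly one bounded solution.

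\section{Conclusions}

For scalar Markov chain BSDEs with bounded rates, we have separated the conditions for existence from those for well-posedness. Integrability of the data under each perturbed law gives existence. Well-posedness holds exactly when the tails also vanish uniformly, and their limit $\delta$ measures the failure of uniqueness. Uniqueness of bounded solutions depends only on whether every perturbed chain stops.

The necessity statements concern the whole class of dominated equations; a particular driver may behave well when $\delta>0$. Our proofs use the pure jump structure, both in the domination of $\Qg$ by a single measure on bounded intervals and in the pathwise passage to the limit. We have not proved the corresponding statements for Brownian noise or for systems.

\end{document}
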